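# An exact threshold for noise-induced bursting in neuromorphic resonant tunneling diodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a resonant tunneling diode (RTD) circuit driven by weak noise emits its spikes in clusters. The boundary is not the edge of the bistable range, to which bursting has been attributed. It is the bias at which the differential conductance of the rest state equals $2\mu+\mu^2R$, where $\mu$ is the stiffness coefficient and $R$ the series resistance. Below this value, we prove that the interspike intervals of a monostable circuit are more variable than those of a Poisson process. Above it they are less variable, under a condition that we verify for the standard RTD characteristic. No separation of time scales is assumed.

---

An RTD biased near its region of negative differential conductance answers a sufficiently strong stimulus with a spike. A sensor or processor built on this effect should emit one spike per event. Noise can instead produce bursts [1,2], and a designer needs to know which biases are safe.

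Ortega, Piro, Romeira and Javaloyes [1] computed the bifurcation diagram of the circuit. They attributed bursting to two narrow bias ranges in which the rest state coexists with a limit cycle, and recommended making these ranges as narrow as possible. Later work simplified the model and extended it to optoelectronic nodes [3,4].

Studies of neuron models suggest that bistability is not the whole explanation. Verechtchaguina, Schimansky-Geier and Sokolov [5] observed that resonant FitzHugh–Nagumo neurons have multipeaked interval densities and fire in bursts, whereas nonresonant ones have a single peak. Approximations for linear resonate-and-fire models followed [6]. Close to a singular Hopf bifurcation, Muratov and Vanden-Eijnden [7] identified a regime of spike clusters. Berglund and Landon [8] proved that the number of small oscillations between spikes has a geometric tail, and derived approximate cluster statistics. Escape barriers inside the bistable range were computed in Ref. [9]. The association of bursts with damped oscillations is therefore not new. However, none of these works gives an exact boundary, or proves that a nonlinear overdamped circuit cannot cluster its spikes. The second point is not a local question, since every spike crosses a region where the damping vanishes and changes sign.

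Here we obtain the exact boundary in the weak-noise limit. Section I introduces the model and states the result. Section II studies the least costly ways of triggering a spike. Section III turns this into interval statistics and applies it to the device of Ref. [1]. Section IV contains our conclusions.

## I. Theoretical model

As in Ref. [1], white noise acts on the voltage equation:

$$dV=\mu^{-1}[I-f(V)]\,dt+\eta\,dW,\qquad dI=\mu\,(V_0-V-RI)\,dt. \tag{1}$$

We assume that $f$ is twice continuously differentiable, that $f'$ is bounded below, and that $\liminf_{|V|\to\infty}f(V)/V>0$. We also assume $0<\mu R<1$.

**Fixed point:** The noise-free circuit is taken to be *monostable*: a linearly stable fixed point $(V_*,I_*)$ attracts every trajectory. Put $x=\pm(V-V_*)$ and $y=\pm(I-I_*)/\mu$, with the sign chosen so that spikes go toward negative $x$. Then $z=(x,y)$ obeys

$$dx=[y-F(x)]\,dt+\eta\,dW,\qquad dy=-\xi\,dt,\qquad \xi=x+ry, \tag{2}$$

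where $r=\mu R$ and $F(x)=\pm[f(V_*\pm x)-I_*]/\mu$. The rest state is the origin $O$. Since it is the only fixed point, $x+rF(x)$ has the sign of $x$. Consequently,

$$y-F(x)\ \text{ has the sign of } y \text{ on the load line } \xi=0. \tag{3}$$

The discriminant of the Jacobian at $O$ is $[F'(0)-r]^2-4$, and stability gives $F'(0)-r>-2r>-2$. With

$$g=f'(V_*),\qquad g_B=2\mu+\mu^2R,$$

the rest state is thus a focus for $g<g_B$ and a node for $g>g_B$.

**Threshold action:** A *path* is a solution of Eq. (2) with $\eta\,dW$ replaced by $u(t)\,dt$. Its *action* is $\frac12\int u^2dt$ [10], and it is *free* if $u=0$. Fix a threshold $X>0$ with $F(-X)>0$, and let $\Sigma$ be the line $x=-X$. We write $G(z)$ for the infimum of the action over paths from $z$ to $\Sigma$, and $S=G(O)$.

**Spike detection:** A spike is recorded when the state enters
$$B=[-M,-X]\times[0,M],$$
that is, when the voltage is past threshold and the current is on the spike side of its rest value. The detector is then blind until $x$ returns to $0$, which *arms* it again. The range $M$ is any constant such that paths from $O$ of action at most $S+1$ stay in $|z|<M-1$.

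The states at successive spikes form a Markov chain on $B$. For small $\eta$ it has a unique invariant law (Sec. III B). Let $T$ be the interspike interval under this law, and put

$$m=\mathbb E T,\qquad \mathrm{CV}^2=\operatorname{Var}T/m^2,\qquad t_\eta=\eta^{-5},\qquad p=\mathbb P(T\le t_\eta).$$

Thus $p$ is the probability that a spike is followed by another one in the same cluster. We call the train *bursting* when $\mathrm{CV}>1$. This has a direct meaning: $m(\mathrm{CV}^2-1)/2$ is the mean wait for a spike from a random instant, minus the mean wait from a previous spike.

**Theorem.** *Fix the circuit parameters and let $\eta\to0$.*

*(i) We have $\eta^2\ln m\to S$ and, for every $\delta>0$,*
$$\mathrm{CV}^2=\frac{1+p}{1-p}+O\big(e^{-(S-\delta)/\eta^2}\big). \tag{4}$$

*(ii) If $g<g_B$, there is $\Delta>0$ such that $\mathrm{CV}^2-1\ge p\ge e^{-(S-\Delta)/\eta^2}$ for all small $\eta$. The train is bursting, and $m(\mathrm{CV}^2-1)\to+\infty$ exponentially fast.*

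*(iii) Suppose $f'>g_B$ at $V_*$ and at all voltages on the side opposite to the spike, that is,*
$$F'(x)>2+r\quad\text{for all }x\ge0. \tag{5}$$
*Then $p\le e^{-(S-\delta)/\eta^2}$ for every $\delta>0$ and small $\eta$, and $m(\mathrm{CV}^2-1)\to-\infty$. In particular, $\mathrm{CV}<1$ for all small $\eta$.*

Part (iii) places no further restriction on the shape of $f$ on the spike side. For the device of Ref. [1] in its spiking regime, condition (5) is equivalent to $g>g_B$ (Sec. III D), so the criterion is necessary and sufficient apart from the single value $g=g_B$.

## II. Optimal excitation in an RTD circuit

### A. Controlled paths

The letters $C,c$ denote positive constants. Choose a Euclidean norm $\|\cdot\|$ and a closed ball $N$ around $O$ such that the free flow is uniformly contracting in the doubled ball $2N$. We take $2N$ disjoint from $\Sigma$. When (5) holds, we also require $F'>2+r$ in $2N$.

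**Lemma 1.** *Consider paths that start in a given compact set and have action at most $s$.*

*(a) They stay in a fixed compact set, and spend a bounded total time outside any given neighborhood of $O$.*

*(b) Two of them with the same control satisfy $|z(t)-\tilde z(t)|\le Ce^{-ct}|z(0)-\tilde z(0)|$.*

*(c) A path that starts near $O$ and has small action stays near $O$. Two points within a small distance $\rho$ of $O$ can be joined with action at most $C\rho^2$.*

*Proof.* We have $\frac12\frac{d}{dt}|z|^2=-xF(x)-ry^2+xu\le C-c|z|^2+Cu^2$, which confines the paths. By monostability and continuous dependence, there are $L,a>0$ such that any piece of duration $2L$ and action at most $a$ has its second half in the given neighborhood. At most $2s/a$ of the pieces $[jL,(j+2)L]$ have larger action. This proves (a).

The difference of two paths contracts while both are in $N$. It grows at a bounded rate during the bounded remaining time, which gives (b).

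In $N$ we have $\frac{d}{dt}\|z\|\le-c\|z\|+C|u|$, which gives the first part of (c). For the second part, let $y(t)$ be a cubic polynomial on $[0,1]$ matching the endpoints, and put $x=-\dot y-ry$. ∎

It follows that $S>0$, and that

$$G\le S\ \text{ everywhere},\qquad G(z)\ge S-C|z|^2\ \text{ near }O. \tag{6}$$

We use two further facts. First, paths of bounded action and duration have uniformly convergent subsequences, and the action is lower semicontinuous. This is weak compactness of the controls in $L^2$.

Second, a bounded point at distance $\rho$ from $\Sigma$ can be pushed across $\Sigma$ with action $O(\rho)$. If $y\le0$ after the push, the free flow cannot recross $\Sigma$ before $y$ becomes positive, because $F(-X)>0$, and meanwhile $\dot y\ge X$. Hence a nearly optimal path from $O$ to $\Sigma$ can be continued into the interior of $B$ at arbitrarily small cost.

### B. Case $g<g_B$

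**Lemma 2.** *If $g<g_B$, there is $w>0$ with the following property. For every $\delta>0$ and every point of $B$, some path from that point crosses $x=0$, later enters the interior of $B$, and has action less than $S-w+\delta$.*

*Proof.* The free orbit from the given point spirals clockwise into $O$. After it has crossed $x=0$, take a complete turn $\gamma\subset N$ from $(x_1,0)$ to $(x_2,0)$, with $0<x_2<x_1$. The turn can be chosen in an annulus around $O$ that does not depend on the starting point. By Lemma 1(c), reaching this annulus from $O$ costs at least some $w>0$.

The turn and the segment $[x_2,x_1]\times\{0\}$ form a closed curve around $O$. On the segment $\dot y=-x<0$ whatever the control, so paths can cross it only inward. Every path from $O$ to $\Sigma$ therefore meets $\gamma$, after spending an action of at least $w$. Follow the free orbit to the point where a nearly optimal path meets $\gamma$, and then follow that path. ∎

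### C. Case $g>g_B$

In this subsection we assume (5). Let $\Lambda$ be the half-line $x=0$, $y\ge0$. Since $\dot y>-ry$ for $x<0$, every path or noisy trajectory that starts in $B$ arms the detector on $\Lambda$.

#### 1. Free and optimal paths

We need three properties of the flow.

**(F1)** On the diagonal $x=y>0$ we have $\dot y-\dot x=F(x)-(2+r)x-u$. Hence a path with $u\le0$ cannot leave the wedge $0<x<y$ through the diagonal. Free orbits from $\Lambda\setminus\{O\}$ stay in this wedge forever.

**(F2)** A free orbit from $x<0$, $y\ge0$ reaches $\Lambda\setminus\{O\}$ in finite time. Otherwise it would tend to $O$ with $x/y<0$. This is impossible, because near $O$
$$\frac{d}{dt}\frac xy=1+\Big(\frac xy\Big)^2+\Big(r-\frac{F(x)}x\Big)\frac xy\ge1 .$$

**(F3)** A free orbit from $(-X,y)$ with $y>F(-X)$ never returns to $\Sigma$. Indeed, by (3) it crosses the load line in the quadrant $x<0<y$ only toward $\xi>0$. Before that crossing $y$ increases, so $\dot x>0$ on $\Sigma$. After it, $\dot x\ge-[x+rF(x)]/r>0$ until the orbit enters the wedge.

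Now consider a *minimizer*: a path of finite duration and positive action that attains $G$ at its starting point and first reaches $\Sigma$ at time $t_f$. Pontryagin's principle with free final time gives $u=P$, where $(P,Q)\ne0$ and

$$\dot P=F'(x)P+Q,\qquad \dot Q=-P+rQ,\qquad Q(t_f)=0, \tag{7}$$

$$P\,[\,y-F(x)+P/2\,]=Q\,\xi. \tag{8}$$

Equation (8) says that the Hamiltonian vanishes. Abnormal extremals do not occur, since $P\equiv0$ forces $Q\equiv0$. We draw four consequences.

**(P1)** At $t_f$, Eq. (8) gives $\dot x=P/2=F(-X)-y$. As $\dot x\le0$ and $P\ne0$ there, we get $P(t_f)<0$ and $y(t_f)>F(-X)>0$. Since $\frac{d}{dt}(e^{-rt}Q)=-e^{-rt}P$, we have $Q<0$ before $t_f$, back to and including the last zero of $P$, if there is one.

**(P2)** By (8) there is a smooth function $\chi$ with $(\xi,\ y-F+P/2)=\chi\,(P,Q)$. Comparing $\dot\xi=\chi Q+P/2-r\chi P$ with the derivative of $\chi P$ gives
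$$\dot\chi=\tfrac12-[F'(x)+r]\,\chi. \tag{9}$$
Hence $\chi$ is positive at all times after it is first nonnegative. At a zero of $P$ the path is on the load line, and by (3), $y$ has the sign of $\chi Q$.

**(P3)** The ratio $\varrho=-P/Q$, viewed on the projective line, obeys
$$\dot\varrho=-1+[F'(x)-r]\varrho-\varrho^2 .$$
For $x\ge0$ we have $\dot\varrho<0$ at $\varrho=0$ and $\dot\varrho>0$ at $\varrho=1$. While $x\ge0$, the interval $[0,1]$ therefore cannot be entered forward in time or left backward in time.

**(P4)** Keep $x(t)$ and replace $y(t)$ by $y(t)-\lambda e^{-r(t-t_0)}$, where $t_0$ is the starting time. This gives a path with control $u+\lambda e^{-r(t-t_0)}$. By (7), the action changes by $\lambda Q(t_0)+O(\lambda^2)$.

#### 2. Absence of shortcuts

**Lemma 3.** *Every path from $\Lambda$ to $\Sigma$ that avoids $O$ has action greater than $S$.*

*Proof.* Consider first a minimizer that starts at $(0,y_0)$ with $y_0>0$ and never returns to $\Lambda$. We claim that it stays in $x\le0$ and that $Q(t_0)<0$.

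Suppose it starts into $x>0$. Then $y_0+P(t_0)\ge0$, so both $\xi$ and $y-F+P/2$ are positive at $t_0$. Hence $P$, $Q$ and $\chi$ have the same sign there, and $\varrho<0$. By (P3), $P$ keeps its sign while $x\ge0$.

- If $P<0$, then (F1) traps the path in the wedge.
- If $P>0$, then $\chi$ stays positive, so $\xi=\chi P>0$ while $x\ge0$. The path could then return to $x=0$ only on $\Lambda$.

In both cases it never reaches $\Sigma$. So the path starts into $x<0$, and it remains in the quadrant $x<0<y$. In particular, $P(t_0)\le-y_0<0$.

Suppose $P$ had a zero. At the last one $Q<0$ and $y>0$, so $\chi<0$ there and at all earlier times. By (P2), $\dot P=Q<0$ at every zero of $P$. This is impossible at the first zero, since $P(t_0)<0$. Thus $P<0$ throughout, and $Q(t_0)<0$. By (P4), *lowering $y_0$ strictly lowers the action.*

We also have a bound on $y_0$. During the first unit of time, the drift $y-F(x)$ is at least $k=y_0e^{-r}-\max_{[-X,0]}F$. If $k>0$, staying in $x\le0$ for that long, or reaching $\Sigma$ sooner, costs at least $\min(k^2/2,\,2Xk)$. Hence there is $Y_0$ such that $y_0\le Y_0$ whenever the action is at most $S$.

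Now suppose that $\inf G<S$ on a segment $x=0$, $0\le y\le Y$, with $Y\ge Y_0$. By (6), nearly optimal paths from this segment avoid a neighborhood of $O$. By Lemma 1(a) their durations are bounded, so the infimum is attained. It is positive by (F1). Apply the claim to the part of the optimal path after its last visit to $\Lambda$. That part starts in the segment, and lowering its starting point gives a smaller action, a contradiction. Hence $G=S$ on $\Lambda$.

Finally, a path from $\Lambda$ that avoids $O$ and has action at most $S$ would be a minimizer. The same lowering would produce a point of $\Lambda$ with $G<S$. ∎

Lemma 1(a) and compactness give a robust form of this statement.

**Corollary.** *For every compact set $K$ and neighborhood $U$ of $O$, there is $\delta>0$ with the following property. A path of action at most $S+\delta$ that starts in $K$ within $\delta$ of $\Lambda$, and ends within $\delta$ of $\Sigma$, meets $U$.*

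#### 3. Ordering along the escape

Let $Z$ and $\tilde Z$ be trajectories driven by the same noise. Their difference $D=Z-\tilde Z$ obeys

$$\dot D_x=-\bar F'D_x+D_y,\qquad \dot D_y=-D_x-rD_y,$$

where $\bar F'$ is the mean of $F'$ between the two voltages. While $\bar F'>2+r$, the cone

$$\mathcal C=\{D_y\ge0,\ D_y\ge D_x\}$$

is invariant, as one checks on its edges $(-1,0)$ and $(1,1)$. This order for overdamped oscillators is known [11]. The cone need not be invariant on the spike side. The next lemma shows that the order nevertheless decides which trajectory fires first.

**Lemma 4.** *There are a neighborhood $U_1$ of $O$ and $\delta_1>0$ with the following property. Let $z$ be a path from $U_1$ of action at most $S+\delta_1$. Let $Z,\tilde Z$ be driven by the same noise, start with $Z-\tilde Z\in\mathcal C$, and stay within $\delta_1$ of $z$ until $Z$ first reaches $\Sigma$. At that time, $\tilde Z\in B$.*

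*Proof.* Suppose there are counterexamples with $\delta_1\to0$ and $U_1$ shrinking to $O$. Place the hitting times at $t=0$. Extend the paths backward to start from rest at $O$, which by Lemma 1(c) has vanishing cost. A subsequence converges locally uniformly to a path $z$ on $(-\infty,0]$ with $z(0)\in\Sigma$. By Lemma 1(a), $z(t)\to O$ as $t\to-\infty$.

By (6), the action of $z$ is exactly $S$, and all of it is spent before the first contact with $\Sigma$. Every piece ending at that contact is optimal. By (P1) and (F3), the contact occurs at $t=0$. So (7)–(9) hold on $(-\infty,0]$.

*The path never equals $O$.* Otherwise a minimizer would start at $O$. There Eq. (8) gives $P=0$, so $Q\neq0$. By (P4), $G$ would then decrease linearly in one direction from $O$, contrary to (6).

*The function $\chi$ is positive.* Otherwise it is negative at all early times, and (9) gives $\chi\to-\infty$ as $t\to-\infty$. Then $u=\xi/\chi=o(|z|)$, so $\|z\|$ is decreasing at early times. This contradicts $z\to O$ as $t\to-\infty$.

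*The control $P$ has a zero.* Otherwise $\varrho<0$ for all $t<0$, by (P1). But then $\dot\varrho\le-1$ at early times, which makes $\varrho$ positive far enough in the past.

At the last zero $t_1$ of $P$ we have $Q<0<\chi$. Hence $y<0$ and $x=-ry>0$. Go backward from $t_1$. As long as $x\ge0$, (P3) gives $0<P<-Q$, and so $\xi=\chi P>0$. If $x$ vanished, the path would be on $\Lambda\setminus\{O\}$ with less than $S$ left to spend, contrary to $G=S$ on $\Lambda$. Therefore

$$0<P<-Q\qquad\text{for all }t<t_1. \tag{10}$$

By (10), $PD_x+QD_y<0$ for every nonzero $D\in\mathcal C$. By (7), this product is conserved by the flow linearized along $z$. At $t=0$ it equals $P(0)D_x$, with $P(0)<0$. For any $-L<t_1$, the linearized flow from $-L$ to $0$ therefore maps $\mathcal C\setminus\{0\}$ into $D_x>0$. The same holds for all sufficiently close linear maps.

Choose $L$ so large that $z$ spends nearly all its action in $[-L,0]$. Far enough along the sequence, the counterexamples start before $-L$, because $z$ avoids $O$, and they have little action before $-L$. By Lemma 1(c), $Z$ and $\tilde Z$ stay in $2N$ until that time, so $D(-L)\in\mathcal C$. It follows that $D_x(0)\ge0$, that is, $\tilde x(0)\le-X$. Since $y(0)>0$ on the limit path, $\tilde Z(0)\in B$. This is a contradiction. ∎

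## III. Interspike interval analysis

### A. From noise to control

A quantity is called *negligible* if it is $O(e^{-2S/\eta^2})$. For lower bounds we use Schilder's estimate [10]. For a fixed control of action $\mathcal A$ on a fixed interval, $\eta W$ stays in any given uniform neighborhood of $\int u$ with probability at least $e^{-(\mathcal A+o(1))/\eta^2}$. Our upper bounds must hold over long times, so we prove them directly.

**Lemma 5.** *Fix a compact set $K$ and $s,\rho,\delta>0$. For small $\eta$, with probability at least $1-e^{-(s-\delta)/\eta^2}$, there is a control of action at most $s$ with the following property. Up to time $\eta^{-6}$, every noisy trajectory launched from $K$ stays within $\rho$ of the path with that control and the same initial data.*

We call this path the *shadow* of the trajectory.

*Proof.* Divide time into steps of length $h$. Write $\eta W$ as its piecewise linear interpolation plus Brownian bridges. The slopes are $\eta\zeta_j/\sqrt h$, with independent standard normal $\zeta_j$. Let $u$ equal the slope where its modulus exceeds a small number $\rho'$, and zero elsewhere. For $\theta<1$, its action $\mathcal A$ satisfies

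$$\mathbb E\,e^{\theta\mathcal A/\eta^2}\le\big(1+Ce^{-c/\eta^2}\big)^{1+\eta^{-6}/h}\le2 .$$

Hence $\mathbb P(\mathcal A>s)\le2e^{-\theta s/\eta^2}$. Each bridge exceeds $\rho'$ in modulus with probability at most $2e^{-2\rho'^2/(h\eta^2)}$. We choose $h$ so that $2\rho'^2/h>s+1$, and $\theta$ close to $1$.

Outside these events, the trajectory minus the bridge term solves the controlled equation up to an error $C\rho'$ in the velocity. Its distance to the shadow is damped while the shadow is in $N$, which is all but a bounded time. The distance is therefore at most $C\rho'$, with $C$ independent of $\rho'$ and $h$. ∎

For small $\rho$, the proof of Lemma 1(b) also applies on this event to two trajectories driven by the same noise.

**Lemma 6.** *Start in a fixed compact set, let $\delta>0$, and put $q=e^{-(S-\delta)/\eta^2}$. The following hold for small $\eta$.*

*(a) For a suitable compact set $K$, $\mathbb P(Z_s\notin K)$ is negligible, uniformly in $s$.*

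*(b) Let $s\ge t_\eta$. The probability that $x\le-X$ at some time in $[s,s+2t_\eta]$ is at most $q$. From $O$, this also holds for $s=0$. For each neighborhood $U$ of $O$, $\mathbb P(Z_s\notin U)\le e^{-c_U/\eta^2}$ with $c_U>0$.*

*(c) The probability that $x<0$ throughout $[0,t_\eta]$ is negligible.*

*(d) For each fixed $n$, the time $\tau$ to the next recorded spike satisfies $\mathbb E\tau^n\le e^{n(S+\delta)/\eta^2}$.*

*Proof.* (a) For small $c$, the generator maps $\Phi=e^{c|z|^2/\eta^2}$ to at most $e^{C/\eta^2}-\Phi$. Hence $\sup_s\mathbb E\Phi(Z_s)\le e^{C/\eta^2}$, and Markov's inequality applies.

(b) Use (a) and apply Lemma 5 from time $s-t_\eta$. By Lemma 1(a), the shadow comes as close to $O$ as we wish before time $s$. It then needs an action close to $S$ to approach $\Sigma$, and a positive action to approach the complement of $U$.

(c) We have $d(rx+y)=-[x+rF(x)]\,dt+r\eta\,dW$. While $x<0$ and the trajectory is confined to a compact set, the increments of $\eta W$ are thus bounded above. Each of the $\eta^{-3}$ successive windows of length $\eta^{-2}$ violates this bound independently, with a fixed positive probability. Confinement fails with negligible probability, by Lemma 5.

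(d) Wait until the state is in a fixed large ball. Then try to follow a path of bounded duration and action at most $S+\delta/2$ that approaches $O$, crosses $x=0$, and enters the interior of $B$. By Schilder's estimate and compactness, each trial succeeds with probability at least $e^{-(S+2\delta/3)/\eta^2}$. The Lyapunov function $|z|^2$ gives bounded exponential moments for the waits between trials. ∎

**Lemma 7.** *Launch two trajectories from a compact set at fixed times, with the same noise. Let $\tau,\tilde\tau$ be the times of their next recorded spikes. Then, uniformly in $t$,*

$$\mathbb P(\tilde\tau>t)\le\mathbb P(\tau>t)+\mathbb P(\tau<\tilde\tau,\ \tau\le2t_\eta)+\text{negligible}. \tag{11}$$

*Proof.* Let $\sigma$ be the first time, at least $t_\eta$ after both launches, at which both states are in $N$. By Lemmas 1, 5 and 6(c), three things hold outside a negligible event: $\sigma\le2t_\eta$; the states at $\sigma$ differ by at most $Ce^{-ct_\eta}$; and a detector that has not yet fired is armed.

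On $[\sigma,\sigma+\eta]$, choose a curve $(e_x,e_y)$ that goes from $\tilde Z_\sigma-Z_\sigma$ to zero, with $e_y$ cubic and $e_x=-\dot e_y-re_y$. Then $Z+e$ solves Eq. (2) with an extra drift in $x$, which is at most $C\eta^{-3}e^{-ct_\eta}$ in $2N$. Leaving $2N$ within time $\eta$ has probability at most $e^{-c/\eta^3}$.

By Girsanov's theorem, the two futures can therefore be coupled so that, outside a negligible event, they stay in $2N$ until $\sigma+\eta$ and coincide afterwards. Under this coupling, $\tau<\tilde\tau$ requires $\tau\le\sigma$, up to a negligible event. ∎

### B. Coefficient of variation, and case $g<g_B$

**Stationary train:** Between two spikes, $x$ travels from $0$ to $-X$. A shadow of bounded action needs a minimal time away from $O$ to follow this passage. By Lemmas 1(a) and 5, there is thus $n_0$ such that, with probability tending to one, a trajectory from $B$ emits at most $n_0$ spikes up to time $\eta^{-6}$.

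Combine this with the coupling in Lemma 7. With probability at least $1/2$, any two trains coincide after at most $n_0+1$ spikes each. For large $n$, the average of the first $n$ transition kernels on $B$ is then a strict contraction in total variation. The chain therefore has a unique invariant law.

With probability at least $1/2$, one of the first $n_0+1$ intervals exceeds $t_\eta$. By stationarity,

$$1-p\ge1/(2n_0+2). \tag{12}$$

**Proof of part (i):** Let $\Psi(t)=\mathbb P(T>t)$. Let $\psi_z(t)$ be the probability of no spike up to time $t$ from the armed state $z$, and put $m_0=\int_0^\infty\psi_O\,dt$. For $s\ge t_\eta$, the Markov property and Lemma 6(c) give

$$\Psi(s+t)=\mathbb E\big[1_{T>s}\,\psi_{Z_s}(t)\big]+\text{negligible}. \tag{13}$$

For $z\in K$, apply (11) in both directions. It bounds $|\psi_z(t)-\psi_O(t)|$ by the sum of the probabilities of firing within time $2t_\eta$ from $z$ and from $O$, plus a negligible term. Averaging and using Lemma 6(a,b), we find

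$$\Psi(s+t)=\Psi(s)\,\psi_O(t)+O(q),\qquad s\ge t_\eta,\ t\ge0. \tag{14}$$

Put $t_*=e^{(S+\delta)/\eta^2}$. Lemma 6(d), with $\delta/2$ and large $n$, shows that $m,m_0\le t_*$ and $\int_{t_*}^\infty t\,(\Psi+\psi_O)\,dt\le1$. Lemma 6(b) gives $\psi_O(t)\ge1-(1+t/t_\eta)q$, and hence $m_0\ge e^{(S-\delta)/\eta^2}$.

Integrate (14) over $t\le t_*$ at $s=t_\eta$. Then integrate it over both variables, using $\mathbb ET^2=2\iint\Psi(s+t)\,ds\,dt$. The results are

$$m=(1-p)\,m_0+O\big(e^{2\delta/\eta^2}\big),\qquad \mathbb ET^2=2m\,m_0+O\big(e^{(S+3\delta)/\eta^2}\big).$$

With (12), this gives $\eta^2\ln m\to S$ and
$$\mathbb ET^2/m^2=2/(1-p)+O\big(e^{-(S-5\delta)/\eta^2}\big).$$
Since $\delta$ is arbitrary, Eq. (4) follows. ∎

**Proof of part (ii):** Each path of Lemma 2 still produces a spike after small changes of the initial point and of the driving function. Finitely many such paths therefore serve for all of $B$. Schilder's estimate gives $p\ge e^{-(S-\Delta)/\eta^2}$ for any $0<\Delta<w$. By (4) with $\delta<\Delta$, we get $\mathrm{CV}^2-1\ge2p-o(p)\ge p$. ∎

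### C. Case $g>g_B$

We now prove part (iii). After a spike, the detector is armed on $\Lambda$. By the Corollary and (6), a second spike needs a shadow of action at least $S-o(1)$ as $\rho\to0$. Lemma 5 therefore gives

$$\mathbb P(T\le2t_\eta)\le q, \tag{15}$$

which is the bound on $p$. The error in Eq. (4) is now too large to decide the sign of $\mathrm{CV}-1$. We need a comparison whose error is exponentially smaller than the firing rate.

**Lemma 8.** *For every sufficiently large $\ell$, there are a neighborhood $U$ of $O$ and $\delta_0>0$ such that, for small $\eta$,*

$$\psi_{\tilde z}(t)\le\Psi(t+\ell)+O\big(e^{-(S+\delta_0)/\eta^2}\big),\qquad \tilde z\in U,\ t\ge0. \tag{16}$$

*Proof.* Let $Z$ start from a spike at time $0$. Launch $\tilde Z$, armed, from $\tilde z$ at time $\ell$, with the same noise. By (11), it suffices to bound the probability that $T\le2t_\eta$ and $Z$ fires before $\tilde Z$.

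Take $U_1,\delta_1$ from Lemma 4. By Lemma 1(b), we may shrink $U_1$ so that paths from it with a common control of action at most $S+1$ stay within $\delta_1/2$ of each other.

By (F1) and (F2), for large $\ell$ the free orbits from $B$ lie at time $\ell$ in the interior of $U_1$ and in the wedge $0<x<y$. Their endpoints form a compact subset of the interior of $\mathcal C$. We can therefore choose $a>0$ and a neighborhood $U\subset U_1$ of $O$ with the following property. If the shadow $z$ of $Z$ has action at most $a$ on $[0,\ell]$, and $\rho$ is small, then

- $z$ avoids $U$ on $[0,\ell]$, and $z(\ell)\in U_1$;
- $Z$ has not fired again by time $\ell$;
- $Z_\ell-\tilde z\in\mathcal C$ for every $\tilde z\in U$.

By (6), choose $U_2\subset U$ so small that, for small $\rho$, going from $U_2$ to within $\rho$ of $\Sigma$ costs at least $S-a/2$. Now take $\delta_0$ and $\rho$ small. Work on the event of Lemma 5 with $s=S+2\delta_0$, which fails with probability at most $e^{-(S+\delta_0)/\eta^2}$.

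If $T\le2t_\eta$, the Corollary shows that the shadow meets $U_2$ on its way from near $\Lambda$ to near $\Sigma$. Up to that meeting it has spent at most $2\delta_0+a/2\le a$. The meeting must therefore occur after time $\ell$, and the three properties above hold. Lemma 4, applied from time $\ell$, shows that $\tilde Z$ fires no later than $Z$. ∎

For $\tilde z\in K\setminus U$, Eqs. (11) and (15) give (16) with the larger error $O(q)$. By Lemma 6(b), such states occur in (13) with probability at most $e^{-c_U/\eta^2}$. Taking $\delta<c_U/2$, we obtain $\delta_2>0$ such that

$$\Psi(s+t)\le\Psi(s)\,\Psi(t+\ell)+e^{-(S+\delta_2)/\eta^2},\qquad s\ge t_\eta,\ t\ge0. \tag{17}$$

This is an approximate form of the "new better than used" property of reliability theory [12].

Integrate (17) up to $t_*$ in both variables, now with $\delta<\delta_2/4$. The error term and the tails contribute $o(m)$. The strip $s<t_\eta$ contributes at most $t_\eta m$. By (15), $\int_0^{t_\eta}\Psi=t_\eta-o(1)$ and $\int_0^\ell\Psi=\ell-o(1)$. Hence

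$$\tfrac12\mathbb ET^2\le t_\eta m+\big(m-t_\eta+o(1)\big)\big(m-\ell+o(1)\big)+o(m)=m^2-\ell m+o(m).$$

Thus $m(1-\mathrm{CV}^2)\ge2\ell-o(1)$. Since $\ell$ can be arbitrarily large, part (iii) follows. ∎

### D. Suitable parameters for burst-free spike generation

The characteristic of Schulman, De Los Santos and Chow [13], with the parameters of Ref. [1], can be written as

$$f=0.0039\,J(V)A(V)+0.0367\,(e^{kV}-1),$$

$$J=\ln\frac{1+e^{\kappa(V-V_1)}}{1+e^{-\kappa(V+V_1)}},\qquad A=\frac\pi2-\arctan v,\qquad v=\beta(V-V_2).$$

In volts and amperes, $\kappa=1.362$, $\beta=4.822$, $k=0.1199$, $V_1=1.0625$ and $V_2=2.483$. The function $J$ is odd and is convex for $V>0$. It satisfies $0<J'<\kappa$, $J''\le\kappa^2/4$ and $J\ge\kappa(V-V_1)$.

**Valley side:** For $v>0$ these bounds give
$$(JA)''\ge\frac{2\beta\kappa\,[\beta(V_2-V_1)\,v-1]}{(1+v^2)^2}.$$
Hence $f$ is convex for $V>2.52$, a range that contains the valley. On this side, (5) is equivalent to $g>g_B$.

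**Peak side:** We distinguish three ranges.

- For $V\le0$, $f'\ge0.0039\,J'(0)A(0)>0.006$.
- For $V\ge0$ and $v\le-2$, we use $J\le VJ'$, $A>2.67$ and $V|A'|<2$. They give $(JA)'>0$, so $f'>0.0044$.
- For $-2\le v\le0$, which contains the peak, we have $J'>1.08$ and $A''\le0$. Hence $(JA)''<1.25-2.08$, and $f''<-0.0032+0.0008<0$.

On this side, (5) is therefore equivalent to $g>g_B$ whenever $g_B\le0.0044\ \Omega^{-1}$. This covers the regime recommended in Ref. [1] for spike generation, $\mu\le0.002\ \Omega^{-1}$, for all $R$ below the critical resistance $R_C\simeq38.5\ \Omega$.

For $R<R_C$ the fixed point is unique, and (5) then implies monostability. Indeed, a periodic orbit would have to cross $\Lambda$, after which (F1) would trap it in a wedge where $y$ decreases. The Poincaré–Bendixson theorem excludes any other limit set. For $g<g_B$, the continuation in Ref. [1] finds the stable rest state to be the only attractor outside the two bistable ranges.

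The design rule is thus

$$f'(V_*)>2\mu+\mu^2R. \tag{18}$$

Evaluating $f'$ for $\mu=0.002\ \Omega^{-1}$ and $R=1\ \Omega$ gives the following values.

| Side | Extremum of $f$ | $V_*$ at which $g=g_B$ | Range to avoid | Bistable range [1] |
|---|---|---|---|---|
| Peak | 2.27 V | 2.22 V | 0.05 V | about 0.001 V |
| Valley | 2.94 V | 3.26 V | 0.3 V | about 0.01 V |

For small $\mu$, the range to avoid has width $2\mu/|f''|$ to leading order, with $f''$ taken at the extremum. The bistable widths reported in Ref. [1] scale as $\mu^2$, so the discrepancy grows as the circuit is made stiffer. The valley has the wider range because its curvature is about four times smaller.

## IV. Summary and conclusions

For weak noise, the boundary between super-Poissonian and sub-Poissonian firing in a monostable RTD circuit is the transition of the rest state from focus to node. At a focus, the returning orbit crosses every escape path, so a second spike is exponentially more likely than a spontaneous one. At a node satisfying (5), every nearly optimal path to a second spike must first return to rest, and a spike delays its successor. Removing bistability therefore does not remove clustering, while condition (18) does.

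The theorem holds at fixed circuit parameters as $\eta\to0$, and we have not quantified how weak the noise must be. It fixes the sign of $\mathrm{CV}-1$, but this difference can be exponentially small, so clusters need not be visible in a short trace. We have not treated the borderline value $g=g_B$ or the bistable ranges themselves. The proof also uses the fact that the noise enters the voltage equation, and we make no claim for noise in the bias source.
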